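\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}

\title{An asymptotically tight bound on the number of edges in hypergraphs
without $(k+1)$-connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an $r$-uniform hypergraph on $n>k$ vertices, $r\ge3$, with no
$(k+1)$-connected subgraph. We prove that $H$ has at most
$\binom nr-\binom{n-k}r+k^{r-1}(n-k)/r!$ edges. The coefficient of the last
term is best possible up to a factor $1+O_r(1/k)$. This determines
asymptotically the linear term in the hypergraph version of Mader's extremal
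problem, posed by Ma, Xie and Zheng~\cite{MXZ}.
\end{abstract}

\section{Introduction}

Let $H=(V,E)$ be an $r$-uniform hypergraph and $k$ a positive integer. For
$S\subseteq V$, the hypergraph $H-S$ arises by deleting $S$ together with
every edge that meets it. We call $H$ \emph{$(k+1)$-connected} if
$|V|\ge k+2$ and $H-S$ is connected whenever $|S|\le k$. Define
\[
F_r(n,k)=\max\{|E|\colon |V|=n,\ H\text{ has no $(k+1)$-connected subgraph}\}.
\]

The study of $F_2$ goes back to Mader~\cite{Mader72}, who
conjectured~\cite{Mader79} that $F_2(n,k)\le\frac32(k-\frac13)(n-k)$ for
large~$n$. Upper bounds with smaller and smaller constants were obtained by
Yuster~\cite{Yuster}, Bernshteyn and Kostochka~\cite{BK} and
Krone~\cite{Krone}. Carmesin~\cite{Carmesin} found the sharp constant when
only $(k+1)$-connected subgraphs on more than $2k$ vertices are excluded.

Ma, Xie and Zheng~\cite{MXZ} asked for the value of $F_r(n,k)$ in general.
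For fixed $r\ge3$ and $k$ they determined it up to an error of order~$n$: it
is $\binom nr-\binom{n-k}r+O(n)$. What remains is the linear term, which for
graphs is the entire content of Mader's conjecture. Here we find its
asymptotic value.

\begin{theorem}\label{thm:main}
For all $r\ge3$ and $n>k\ge1$,
\begin{equation}\label{eq:main}
F_r(n,k)\le\binom nr-\binom{n-k}r+\frac{k^{r-1}}{r!}\,(n-k).
\end{equation}
\end{theorem}

The hypergraph analogue of Mader's construction shows that the bound is
asymptotically tight. Let $n\ge 2k$, fix a $k$-set $V_0$, and split the other
vertices into blocks of size $k$ and at most one smaller block. Take as edges
the $r$-sets that lie inside a block, and those that meet both $V_0$ and its
complement. A subgraph meeting two blocks is disconnected by deleting its
vertices in~$V_0$. A subgraph on at least $k+2$ vertices that meets only one
block is disconnected by deleting its vertices in that block. Hence
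\[
F_r(n,k)\ge\binom nr-\binom{n-k}r+\Bigl(\Bigl\lfloor\frac nk\Bigr\rfloor-2\Bigr)\binom kr .
\]
Together with Theorem~\ref{thm:main} this gives
\[
F_r(n,k)=\binom nr-\binom{n-k}r+
\Bigl(1+O_r\Bigl(\frac1k+\frac kn\Bigr)\Bigr)\frac{k^{r-1}}{r!}\,n .
\]
We do not prove that the construction is exactly optimal: the coefficients of
$n$ in the two bounds differ by the factor $k^r/(r!\binom kr)$.

The proof starts from an idea of Sorkin, Steger and Zenklusen~\cite{SSZ}. To
bound the size of $k$-constructible graphs, they cut the graph at a separator
and share out the non-edges of the separator between the two sides, so that
the induction hypothesis applies to both. We share the separator
fractionally, in proportion to the sizes of the sides, and carry the shares
through the induction. The recursive decomposition is Carmesin's separator
tree~\cite{Carmesin}, which was applied to hypergraphs in~\cite{MXZ}.

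The argument is also valid for $r=2$, where it yields the constant $\frac32$.
Our subject is $r\ge3$, where most of the work is caused by sets with several
vertices on one side of a separator and further vertices in the separator.

\subsection*{Outline of the paper}

Section~\ref{sec:trees} expresses $F_r(n,k)$ in terms of separator trees and
reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:overlap}, a bound on how
often such a tree forbids the same tuple more than once.
Theorem~\ref{thm:overlap} is proved in Section~\ref{sec:proof}.

\section{Separator trees}\label{sec:trees}

The integers $r$ and $k$ are fixed from now on.

\begin{definition}[separator tree]
A separator tree on a set $V$ with $|V|>k$ is a rooted binary tree whose nodes
carry subsets of $V$, the root carrying~$V$. A node $P$ with $|P|=k+1$ is a
leaf. Every other node comes with a partition $P=A_1\cup S\cup A_2$, where
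$|S|=k$ and $A_1,A_2\ne\emptyset$, and its children are $P_1=A_1\cup S$ and
$P_2=A_2\cup S$. A set is \emph{forbidden at $P$} if it is contained in
$A_1\cup A_2$ and meets both $A_1$ and~$A_2$.
\end{definition}

\begin{theorem}\label{thm:trees}
Let $|V|>k$.
\begin{compactenum}[i)]
\item If an $r$-uniform hypergraph $H$ on $V$ has no $(k+1)$-connected
subgraph, then some separator tree on $V$ forbids no edge of~$H$.
\item For every separator tree on $V$, the $r$-sets that are forbidden at no
node form a hypergraph without a $(k+1)$-connected subgraph.
\end{compactenum}
\end{theorem}

\begin{proof}
Part (i): Let $P\subseteq V$ with $|P|\ge k+2$. The subgraph induced on $P$ is
not $(k+1)$-connected. So there is a partition $P=A_1\cup S\cup A_2$ with
$|S|\le k$ and $A_1,A_2\neq\emptyset$ such that no edge inside $A_1\cup A_2$
meets both parts. By moving vertices into $S$ we can make $|S|=k$ without
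emptying either part. Starting from $V$ and repeating this gives the tree.

Part (ii): Consider a subgraph with vertex set $U$, where $|U|\ge k+2$. A
lowest node containing $U$ is not a leaf, and $U$ meets both $A_1$ and $A_2$
at that node. Deleting $U\cap S$ disconnects the subgraph.
\end{proof}

Whenever a node $P$ is under discussion, we write $x=|P|-k$. If $P$ is not a
leaf, we also write
\[
x_i=|A_i|=|P_i|-k,\qquad p_i=x_i/x\qquad(i=1,2),
\]
so that $x_1+x_2=x$ and $p_1+p_2=1$.

It is convenient to count ordered $r$-tuples, with repeated entries allowed.
Set-theoretic statements about a tuple refer to its set of entries. At a node
$P$ that is not a leaf, $P^r$ is partitioned into
\begin{compactitem}
\item the \emph{inner} tuples $\cI=S^r$;
\item the \emph{pure} tuples $\cP_i=A_i^r$, for $i=1,2$;
\item the \emph{mixed} tuples $\cM_i=P_i^r\setminus(\cI\cup\cP_i)$, for $i=1,2$;
\item the \emph{crossing} tuples $\cX=(A_1\cup A_2)^r\setminus(\cP_1\cup\cP_2)$,
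which are those forbidden at $P$;
\item the \emph{bonded} tuples $\cB$, which meet all of $A_1$, $S$ and $A_2$
(the term is from~\cite{MXZ}).
\end{compactitem}

Let $N(P)$ be the set of tuples forbidden at $P$ or at a descendant of~$P$.
The \emph{overlap} of the tree is
\[
h=\sum_P|N(P_1)\cap N(P_2)|,
\]
where the sum runs over the nodes that are not leaves. No crossing tuple lies
in a child, so
$|N(P)|=x^r-x_1^r-x_2^r+|N(P_1)|+|N(P_2)|-|N(P_1)\cap N(P_2)|$.
Summing over the tree gives, with $n=|V|$,
\begin{equation}\label{eq:N}
|N(V)|=(n-k)^r-(n-k)-h .
\end{equation}
The same computation for sets shows that exactly $\binom{n-k}r-h'$ sets of
size $r$ are forbidden, where $h'$ is defined like $h$ with $r$-sets in place
of tuples. Each $r$-set can be ordered in $r!$ ways, so $h'\le h/r!$.
Theorem~\ref{thm:main} therefore follows from Theorem~\ref{thm:trees} and the
next statement.

\begin{theorem}\label{thm:overlap}
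Every separator tree on $n$ vertices has overlap $h\le k^{r-1}(n-k)$.
\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

We now prove Theorem~\ref{thm:overlap}. If $n-k\le k$, then
$h\le(n-k)^r\le k^{r-1}(n-k)$ by~\eqref{eq:N}. So assume $n-k>k$. For a
function $g$ on tuples and a set $\mathcal Y$ of tuples, write
$g[\mathcal Y]=\sum_{e\in\mathcal Y}g(e)$.

Let $t$ be a real function on $P^r$. If $P$ is not a leaf, the \emph{share} of
the child $P_i$ is the function $t_i$ on $P_i^r$ that equals $p_it$ on $\cI$
and $t$ elsewhere. Put $L(P,t)=0$ at a leaf, and otherwise
\[
L(P,t)=t[\cX]+L(P_1,t_1)+L(P_2,t_2).
\]
Then $L(P,t)$ is linear in~$t$. A tuple lying in both children is inner, and
its two shares add up to~$t$. By induction it follows that
\begin{equation}\label{eq:L}
L(P,t)\le t[N(P)]\qquad\text{if }t\ge0 .
\end{equation}

We shall bound the \emph{excess}
\[
E(P,t)=t[P^r]-L(P,t)-\bigl((x+k)^r-x^r-k^r\bigr).
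\]
At a node that is not a leaf, the bracket equals $|\cM_1|+|\cM_2|+|\cB|$,
while the corresponding bracket for $P_i$ equals $|\cM_i|$. Hence
\begin{equation}\label{eq:E}
E(P,t)=E(P_1,t_1)+E(P_2,t_2)-(1-t)[\cB].
\end{equation}

A \emph{power sum} is a finite sum of functions of the form
$(v_1,\dots,v_r)\mapsto f(v_1)\cdots f(v_r)$ with $f\ge0$. If $T$ is a power
sum, $Y_1,Y_2$ are disjoint vertex sets, and $q_1,q_2$ are positive with
$q_1+q_2=1$, then
\begin{equation}\label{eq:jensen}
T[(Y_1\cup Y_2)^r]\le q_1^{1-r}\,T[Y_1^r]+q_2^{1-r}\,T[Y_2^r].
\end{equation}
Indeed, for a single $f$ with sum $a_i$ over $Y_i$, this is the convexity
inequality $(a_1+a_2)^r\le q_1(a_1/q_1)^r+q_2(a_2/q_2)^r$.

Call a pair $(t,T)$ of functions on $P^r$ \emph{admissible} if $t\ge0$, $T$ is
a power sum, and $t^r+T\le1$. Put $c=rk^{r-1}+(r-1)/k$. We claim that every
node $P$ with $x>k$ and every admissible pair satisfy
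\begin{equation}\label{eq:claim}
rE(P,t)\le cx+\lambda^{r-1}\bigl(k^r-T[P^r]\bigr),
\qquad\text{where }\lambda=k/x .
\end{equation}
This implies the theorem. To see this, take $P=V$, $t=1$ and $T=0$. By
\eqref{eq:N} and~\eqref{eq:L} we have $E(V,1)\ge k^r+x+h$, whereas
\eqref{eq:claim} gives $E(V,1)\le k^{r-1}x+x+k^r$.

We prove \eqref{eq:claim} by induction on~$x$. Fix $P$ and $(t,T)$. The aim is
to show that the two shares have the following property.

\begin{property}\label{prop:goal}
For $i=1,2$,
\[
rE(P_i,t_i)\le cx_i+\lambda^{r-1}
\bigl(p_ik^r-p_iT[\cI]-T[\cM_i]-p_i^{1-r}T[\cP_i]\bigr).
\]
\end{property}

Given Property~\ref{prop:goal}, the induction step is short. Since
$r(1-t)\ge1-t^r\ge T\ge\lambda^{r-1}T$, equation \eqref{eq:E} yields
\[
rE(P,t)\le cx+\lambda^{r-1}\Bigl(k^r-T[\cI\cup\cM_1\cup\cM_2\cup\cB]
-\sum_ip_i^{1-r}T[\cP_i]\Bigr).
\]
By \eqref{eq:jensen} the last sum is at least $T[\cP_1\cup\cP_2\cup\cX]$, and
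\eqref{eq:claim} follows.

It remains to establish Property~\ref{prop:goal}. For $0<q\le1$ define two
functions on $P_i^r$. Let $t^{(q)}$ equal $qt$ on $\cI$ and $t$ elsewhere, and
let
\[
T^{(q)}(e)=(1-q^r)\,\mathbf 1_{\cI}(e)+q^{m(e)}\,T(e),
\]
where $m(e)$ counts the positions of $e$ whose entry lies in~$S$. The function
$T^{(q)}$ is a power sum, because its second term arises from $T$ by
multiplying each $f$ by $q$ on~$S$. On $\cI$ we have
$(t^{(q)})^r+T^{(q)}=1-q^r+q^r(t^r+T)\le1$, and elsewhere $T^{(q)}\le T$. So
the pair $(t^{(q)},T^{(q)})$ is admissible. Moreover,
\begin{equation}\label{eq:damp}
k^r-T^{(q)}[\cI]=q^r\bigl(k^r-T[\cI]\bigr),\quad
T^{(q)}[\cM_i]\ge q^{r-1}T[\cM_i],\quad
T^{(q)}[\cP_i]=T[\cP_i].
\end{equation}

Suppose first that $x_i>k$. Since $t_i=t^{(p_i)}$ and $k/x_i=\lambda/p_i$, the
induction hypothesis gives
\[
rE(P_i,t_i)\le cx_i+(\lambda/p_i)^{r-1}\bigl(k^r-T^{(p_i)}[P_i^r]\bigr).
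\]
Substituting \eqref{eq:damp} proves Property~\ref{prop:goal} for this child.

A child with $x_i\le k$ needs a second induction, which carries more
information. Put
\[
\psi(u)=u+r-1-ru^{1/r}\qquad(u\ge0).
\]
By the inequality of arithmetic and geometric means, $\psi\ge0$.

\begin{definition}[account]\label{def:account}
An account at a node $P$ consists of the following data.
\begin{compactenum}[(a)]
\item A function $\tau\ge0$ on $P^r$ such that $1-\tau$ is a power sum.
\item A finite list of pairs $(D_j,q_j)$, where $D_j$ is a vertex set and
$0<q_j\le1$. For nonempty $U\subseteq P$, the list defines
\[
\kappa(U)=\prod_{j\colon U\subseteq D_j}q_j^{-r},\qquad
\rho(U)=\prod_{j\colon \emptyset\ne U\cap D_j\ne U}q_j^{-1}.
\]
\item A positive function $K$ on the nonempty subsets of $P$. It is a
nonnegative combination of indicators $U\mapsto\mathbf 1[U\subseteq C]$, and
$K/\kappa$ is nondecreasing under inclusion.
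\item Functions $s$ and $R$ on $P^r$ such that, at every tuple,
\begin{align}
R&\ge\psi(K\tau),\label{eq:R1}\\
R+rs&\ge K\tau+(r-1)\rho.\label{eq:R2}
\end{align}
\end{compactenum}
\end{definition}

The list records the sides chosen on the way down the tree, and $R$ is a
nonnegative reserve that will be moved between tuples.

\begin{proposition}\label{prop:account}
Every account at a node $P$ satisfies $R[P^r]+rL(P,s)\ge(r-1)(x^r-1)$.
\end{proposition}

Before proving this, we deduce Property~\ref{prop:goal} for a child with
$x_i\le k$. Let $\theta=x_i/k=p_i/\lambda\le1$, and write $t'=t^{(\lambda)}$
and $T'=T^{(\lambda)}$. We set up an account at~$P_i$. Take $\tau=1-T'$ and
$s=t_i/\theta$. Let the list consist of the single pair $(A_i,\theta)$, and
put
\[
K(U)=\kappa(U)=1+(\theta^{-r}-1)\mathbf 1[U\subseteq A_i].
\]
The following table records these values and defines~$R$.
\[
\begin{array}{c|cccc}
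 &K&\rho&s&R\\\hline
\cI&1&1&t'&\tau+r-1-rt'\\
\cM_i&1&1/\theta&t'/\theta&(\tau+r-1-rt')/\theta\\
\cP_i&\theta^{-r}&1&t'/\theta&\theta^{-r}\tau+r-1-rt'/\theta
\end{array}
\]
Condition \eqref{eq:R1} holds because $t'\le\tau^{1/r}$ and $\theta\le1$.
Condition \eqref{eq:R2} can be read from the table. Using
$\theta^{1-r}x_i^r=\theta k^r$, we compute
\[
\theta R[P_i^r]=(r+1)\theta k^r+r|\cM_i|+\theta(r-1)x_i^r-r\,t_i[P_i^r]-\Gamma,
\]
where $\Gamma=\theta T'[\cI]+T'[\cM_i]+\theta^{1-r}T'[\cP_i]$.
Proposition~\ref{prop:account}, multiplied by $\theta$, says that
$\theta R[P_i^r]+rL(P_i,t_i)\ge\theta(r-1)(x_i^r-1)$. Therefore
\[
rE(P_i,t_i)=r\,t_i[P_i^r]-rL(P_i,t_i)-r|\cM_i|
\le(r+1)\theta k^r+\theta(r-1)-\Gamma=cx_i+\theta k^r-\Gamma .
\]
Now apply \eqref{eq:damp} with $q=\lambda$. As
$\theta\lambda^r=\lambda^{r-1}p_i$ and $\theta^{1-r}=\lambda^{r-1}p_i^{1-r}$,
this gives Property~\ref{prop:goal}.

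\medskip
The rest of the section proves Proposition~\ref{prop:account} by induction
on~$x$. From here on $P$ is an arbitrary node with an account, and
$A_i,p_i,\cI,\dots$ refer to this node. At a leaf the statement reads
$R[P^r]\ge0$, which follows from~\eqref{eq:R1}. Otherwise we construct an
account at each child.

For nonempty $U\subseteq A_i$, define
\[
\Delta_i(U)=\sum_{\ell=1}^{r-1}\binom{r-1}\ell x_i^{-\ell}
\sum_{w\in A_{3-i}^\ell}K(U\cup w),
\qquad
\sigma_i(U)=\frac{\Delta_i(U)}{(p_i^{1-r}-1)K(U)} .
\]
The coefficients in $\Delta_i$ add up to
$(1+x_{3-i}/x_i)^{r-1}-1=p_i^{1-r}-1$. Thus $\sigma_i(U)$ is a weighted
average of the ratios $K(U\cup w)/K(U)$. Since $K$ is nonincreasing,
$0\le\sigma_i\le1$.

At $P_i$ we keep $\tau$ and append $(A_i,p_i)$ to the list. Write
$\kappa_i,\rho_i$ for the functions defined by the new list. With $p=p_i$ and
$\sigma=\sigma_i$, the new data are as follows.
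\[
\begin{array}{c|cccc}
 &K_i&\rho_i&s_i&R_i\\\hline
\cI&K&\rho&s&R\\
\cM_i&K&\rho/p&s/p&R/p\\
\cP_i&\bigl(1+(p^{-r}-1)\sigma\bigr)K&\rho&s/p&
\bigl(R+\Delta_i\tau-(r-1)(1-p)\sigma\bigr)/p
\end{array}
\]
On general sets, $K_i(U)$ is given by the last row if $U\subseteq A_i$ and
equals $K(U)$ otherwise. Note that $s_i$ is rescaled: the share of $s$ at
$P_i$ is $p_is_i$.

\begin{proposition}\label{prop:child}
These data form an account at $P_i$.
\end{proposition}

\begin{proof}
Conditions (a) and (b) are clear. For (c), note that
$\mathbf 1[U\cup w\subseteq C]\,\mathbf 1[U\subseteq A_i]
=\mathbf 1[w\subseteq C]\,\mathbf 1[U\subseteq C\cap A_i]$.
So $K_i$ is again a nonnegative combination of indicators, and $K_i\ge K>0$.
For fixed $w$, the function
\[
\frac{K(U\cup w)}{\kappa(U)}
=\frac{K(U\cup w)}{\kappa(U\cup w)}
\prod_{j\colon U\subseteq D_j,\ w\not\subseteq D_j}q_j^r
\]
is nondecreasing in $U$, because both factors are. Hence $\sigma K/\kappa$ is
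nondecreasing on the subsets of~$A_i$. On these subsets,
\[
\frac{K_i}{\kappa_i}=p^r\,\frac K\kappa+(1-p^r)\,\frac{\sigma K}\kappa,
\]
which is nondecreasing and at most $K/\kappa$. On all other sets
$K_i/\kappa_i=K/\kappa$. This proves~(c).

Condition (d) is unchanged on $\cI$. On $\cM_i$ it follows on dividing
\eqref{eq:R1} and \eqref{eq:R2} by~$p$, since $\psi\ge0$ and $K\tau\ge0$. For
a tuple in $\cP_i$, put $u=K\tau$, $u'=K_i\tau$ and
$\delta=(1-p)(1-\sigma)$. Direct substitution gives
\[
u+\Delta_i\tau=pu'+\delta u,\qquad 1-(1-p)\sigma=p+\delta .
\]
Since $\sigma\le1\le\rho$, inequality \eqref{eq:R2} yields
\[
p(R_i+rs_i)\ge u+\Delta_i\tau+(r-1)\bigl(\rho-(1-p)\sigma\bigr)
\ge p\bigl(u'+(r-1)\rho\bigr),
\]
which is \eqref{eq:R2} at $P_i$. By concavity of the $r$th root,
\[
p\,(u')^{1/r}=\bigl((1-\sigma)p^r+\sigma\bigr)^{1/r}u^{1/r}
\ge\bigl((1-\sigma)p+\sigma\bigr)u^{1/r}=(1-\delta)u^{1/r}.
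\]
Together with \eqref{eq:R1} this gives
\[
pR_i\ge p(u'+r-1)+\delta\psi(u)-r(1-\delta)u^{1/r}\ge p\,\psi(u'),
\]
which is \eqref{eq:R1} at $P_i$.
\end{proof}

The construction adds $\Delta_i\tau$ to the reserve of each pure tuple. The
next proposition shows that the crossing tuples can pay for this.

\begin{proposition}\label{prop:transfer}
$\displaystyle\sum_i(\Delta_i\tau)[\cP_i]\le(K\tau)[\cX]$.
\end{proposition}

\begin{proof}
Both sides are linear in $K$, so it suffices to treat
$K(U)=\mathbf 1[U\subseteq C]$. Let $Y_i=C\cap A_i$ and $y_i=|Y_i|$. If
$y_1y_2=0$, both sides vanish. Otherwise apply \eqref{eq:jensen} to the power
sum $1-\tau$ with $q_i=y_i/(y_1+y_2)$. For these weights the constant function
$1$ satisfies \eqref{eq:jensen} with equality, so $\tau$ satisfies the reverse
inequality. Subtracting the pure tuples gives
\[
(K\tau)[\cX]\ge\sum_i\Bigl(\Bigl(1+\frac{y_{3-i}}{y_i}\Bigr)^{r-1}-1\Bigr)\tau[Y_i^r].
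\]
On the other hand, $\Delta_i$ equals $(1+y_{3-i}/x_i)^{r-1}-1$ on $Y_i^r$ and
vanishes on the rest of~$\cP_i$. The claim follows because $y_i\le x_i$ and
$\tau\ge0$.
\end{proof}

In return, a pure tuple releases $(r-1)(1-p_i)\sigma_i$ from its reserve. The
induction would close if $\sigma_i$ were always~$1$. However, $\sigma_i$ can
be smaller only when earlier sides split some crossing tuples, and then
$\rho>1$ on those tuples. This surplus covers the shortfall.

\begin{proposition}\label{prop:loss}
$\displaystyle\sum_i(1-p_i)\,(1-\sigma_i)[\cP_i]\le(\rho-1)[\cX]$.
\end{proposition}

\begin{proof}
Fix $i$. Let $e\in A_i^r$ and $w\in A_{3-i}^\ell$, where $1\le\ell\le r-1$.
Let $e'$ be the crossing tuple obtained from $e$ by replacing its first $\ell$
entries with~$w$. If $e\subseteq D_j$ and $w\not\subseteq D_j$, then $e'$
meets $D_j$ without being contained in it. Since $K/\kappa$ is nondecreasing,
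\[
\frac{K(e\cup w)}{K(e)}\ge\frac{\kappa(e\cup w)}{\kappa(e)}
\ge\rho(e')^{-r}\ge1-r\bigl(\rho(e')-1\bigr).
\]
Let $Q_\ell\ge0$ be the sum of $\rho-1$ over the crossing tuples with exactly
$\ell$ positions in~$A_{3-i}$. The value of $\rho$ does not depend on the
order of the entries. So the sum of $\rho(e')-1$ over all $e$ and $w$ is
$x_i^\ell Q_\ell/\binom r\ell$, and
\[
(p_i^{1-r}-1)\,(1-\sigma_i)[\cP_i]
\le\sum_{\ell=1}^{r-1}\frac{r\binom{r-1}\ell}{\binom r\ell}\,Q_\ell
=\sum_{\ell=1}^{r-1}(r-\ell)Q_\ell\le(r-1)\,(\rho-1)[\cX].
\]
By Bernoulli's inequality, $p_i^{1-r}-1\ge(r-1)(1-p_i)/p_i$. Hence
$(1-p_i)\,(1-\sigma_i)[\cP_i]\le p_i\,(\rho-1)[\cX]$. Adding the cases $i=1,2$
completes the proof.
\end{proof}

We can now finish the induction for Proposition~\ref{prop:account}. By
linearity, $L(P,s)=s[\cX]+\sum_ip_iL(P_i,s_i)$. With the definition of $R_i$
this gives the identity
\begin{align*}
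R[P^r]+rL(P,s)
={}&\sum_ip_i\bigl(R_i[P_i^r]+rL(P_i,s_i)\bigr)+R[\cB]+(R+rs)[\cX]\\
&-\sum_i(\Delta_i\tau)[\cP_i]+(r-1)\sum_i(1-p_i)\,\sigma_i[\cP_i].
\end{align*}
By Proposition~\ref{prop:child}, the induction hypothesis applies to the first
sum. We have $R[\cB]\ge0$ by~\eqref{eq:R1}, and
$(R+rs)[\cX]\ge(K\tau)[\cX]+(r-1)\rho[\cX]$ by~\eqref{eq:R2}. Using
Proposition~\ref{prop:transfer} and then Proposition~\ref{prop:loss}, we
obtain
\begin{align*}
\frac{R[P^r]+rL(P,s)}{r-1}
&\ge\sum_ip_i(x_i^r-1)+\rho[\cX]+\sum_i(1-p_i)\,\sigma_i[\cP_i]\\
&\ge\sum_ip_i(x_i^r-1)+|\cX|+\sum_i(1-p_i)x_i^r\\
&=x^r-1 .
\end{align*}
This proves Proposition~\ref{prop:account}, and with it
Property~\ref{prop:goal} and Theorems \ref{thm:overlap} and~\ref{thm:main}.

\begin{thebibliography}{9}

\bibitem{BK}
A.~Bernshteyn and A.~Kostochka.
On the number of edges in a graph with no $(k+1)$-connected subgraphs.
\emph{Discrete Math.} 339 (2016), 682--688.

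\bibitem{Carmesin}
J.~Carmesin.
Large highly connected subgraphs in graphs with linear average degree.
arXiv:2003.00942, 2020.

\bibitem{Krone}
M.~Krone.
Sufficient average degree conditions for the existence of large highly
connected subgraphs. arXiv:2511.08256, 2025.

\bibitem{MXZ}
J.~Ma, S.~Xie and Z.~Zheng.
Hypergraphs without subgraphs of given connectivity.
arXiv:2604.17038, 2026.

\bibitem{Mader72}
W.~Mader.
Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend
gro\ss er Kantendichte.
\emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

\bibitem{Mader79}
W.~Mader.
Connectivity and edge-connectivity in finite graphs.
In \emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser.~38,
Cambridge University Press, 1979.

\bibitem{SSZ}
G.~B. Sorkin, A.~Steger and R.~Zenklusen.
A tight bound on the collection of edges in MSTs of induced subgraphs.
arXiv preprint, May 2007.

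\bibitem{Yuster}
R.~Yuster.
A note on graphs without $k$-connected subgraphs.
\emph{Ars Combin.} 67 (2003), 231--235.

\end{thebibliography}

\end{document}
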